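# Absence of a first order phase transition for miscible Bose-Einstein condensates coupled by an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal two-component Bose gas whose components are coupled by a standing wave has a first order transition, at which the population inversion jumps. Numerical work has suggested that the jump survives both interactions and trapping. We settle this question in Gross-Pitaevskii theory for miscible interactions of any strength, for one and two dimensional lattices of any depth and for one dimensional traps. The jump never survives. Although the coupling changes sign, the problem has a hidden convexity, and the ground state is unique up to a phase and time reversal. In the lattice the inversion obeys a sharp Lipschitz bound, and the transition splits into continuous transitions that enclose a phase with broken time reversal symmetry. Without a Stark lattice and for equal intraspecies couplings, the jump exists if and only if $g_{12}\ge g_{11}$. We also bound the response to an arbitrary detuning sweep, uniformly in its rate and in the system size.

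## I. Introduction

Laser coupling of internal atomic states is a standard way of shaping the dispersion of ultracold gases. Running waves have produced spin-orbit-coupled Bose-Einstein condensates (BECs) [1], and standing waves have produced Raman lattices [2]. The lowest band then typically has competing minima. When two minima exchange their roles, an ideal condensate moves abruptly from one to the other. Whether this first order phase transition (PT) survives in an interacting gas is much less obvious.

For a coupling $U\cos x$, the ideal gas PT was found by Larson and Martikainen [3]. Collin, Martikainen and Larson [4] solved the Gross-Pitaevskii (GP) equation numerically and concluded that the PT withstands interactions and a harmonic trap. Ground states with a sign-changing coupling were studied numerically and perturbatively in Ref. [5], and a coupling of zero mean is known to favor a relative phase $\pi/2$ [6]. Phase diagrams of related systems, including stripe or mixed phases, have been obtained from variational ansätze and numerics [7–9]. Sweeps across first order PTs have been studied in spin-1 condensates [10].

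The standard proofs of uniqueness of GP ground states [11,12] replace the wave function by its modulus and use convexity in the densities. This fails when the coupling changes sign. Miscibility alone cannot replace it: with a running wave coupling, a miscible gas has a plane-wave phase in which the magnetization jumps with the detuning [7].

In this paper we show that a standing wave behaves differently. Our main result, Theorem 1, excludes a first order PT for every miscible interaction, in all the geometries treated in Ref. [4]. It uses no ansatz and no small parameter. The proof draws on the convex density matrix functional that Seiringer introduced for rotating gases [13], and on the rank-deficiency argument of low-rank semidefinite programming [14]. Such relaxations are not exact in general. The new point is that they are exact here, because the relevant eigenspace is spanned by at most two real spinors, and two real spinors form one complex spinor.

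The paper is organized as follows. Section II defines the model, derives the spectral facts we need, and proves the ideal gas PT. Section III contains the main results. We treat miscible interactions in Subsecs. III A and III B, other interactions in III C, the trapped ideal gas in III D, and sweeps in III E. Section IV concludes.

## II. Model system

### A. Hamiltonian and energy functional

We use recoil units and spinors $\Psi=(\psi_2,\psi_1)^T$, with $\sigma_z=|2\rangle\langle2|-|1\rangle\langle1|$. The single particle Hamiltonian of Ref. [4] is

$$
\hat H_0=-\nabla^2+v+\frac{\Delta}{2}\sigma_z-Uf\,\sigma_x-U_1h\,|1\rangle\langle1| ,\tag{1}
$$

where $f=\sum_{\alpha=1}^d\cos x_\alpha$ and $h=\sum_{\alpha=1}^d\cos2x_\alpha$. Conjugation with $\sigma_z$ flips the sign of the coupling, so we take $U>0$. Writing the Stark lattice with $\cos^2x_\alpha$ only rescales $U_1$ and shifts $\Delta$ and the energy. There are two geometries.

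- **Lattice:** $v=0$ in a periodic box of side $2\pi L$, with $L$ any positive integer. Here $\int$ denotes the average over the box, and $d=1,2$ unless stated otherwise.
- **Trap:** $v=\omega^2|\mathbf x-\mathbf x_0|^2/2$ on $\mathbb R^d$, with $\omega>0$. Here $d=1$ unless stated otherwise.

With $n_i=|\psi_i|^2$ and $\int(n_1+n_2)=1$, the GP energy is

$$
E_\Delta[\Psi]=\langle\Psi,\hat H_0\Psi\rangle+\tfrac12Q(\mathbf n),\qquad Q(\mathbf n,\mathbf m)=\sum_{i,j}g_{ij}\int n_im_j ,\tag{2}
$$

where $Q(\mathbf n)=Q(\mathbf n,\mathbf n)$ and $g_{ij}=g_{ji}\ge0$. The gas is *miscible* if the matrix $\mathbf g$ is positive definite, that is, $g_{12}^2<g_{11}g_{22}$. We define

$$
j_z[\Psi]=\int(n_2-n_1),\qquad \kappa=\tfrac14(g_{11}+g_{22}-2g_{12}).
$$

For positive semidefinite $\mathbf g$ we have $\kappa\ge0$, with equality only if all $g_{ij}$ are equal.

By compact Sobolev embedding, ground states exist, are smooth, and form a compact set when $\Delta$ ranges over a compact interval. The ground state energy $E_{\rm gs}(\Delta)$ is concave. Its one-sided derivatives are the extreme values of $j_z/2$ among the ground states. We say that $j_z$ *jumps* at $\Delta$ if two ground states there have different $j_z$; this is the first order PT. If there is no jump, the ground state inversion $j_z(\Delta)$ is continuous, and it decreases from $1$ to $-1$ along the real line.

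Stationary states solve $\hat H_{\mathbf n}\Psi=\mu\Psi$, where

$$
\hat H_{\mathbf n}=\hat H_0+\sum_{i,j}g_{ij}n_j|i\rangle\langle i|
$$

is a real operator. Expanding $Q$ gives, for such a state and every normalized $\Phi$,

$$
E_\Delta[\Phi]-E_\Delta[\Psi]=\langle\Phi,(\hat H_{\mathbf n}-\mu)\Phi\rangle+\tfrac12Q(\mathbf n_\Phi-\mathbf n).\tag{3}
$$

We also use unique continuation: a solution of $\nabla^2\chi=M(\mathbf x)\chi$, with $M$ a locally bounded matrix, vanishes identically if it vanishes on an open set. For $d=1$ this is uniqueness for ordinary differential equations. In general it follows by summing the scalar Carleman estimate [15] over the components.

### B. Energy spectrum

Throughout this subsection $\hat H=\hat H_0+\sum_iw_i|i\rangle\langle i|$, with bounded functions $w_i\ge0$.

**Lemma 1.** *In the trap, every eigenvalue of $\hat H$ has multiplicity at most two.*

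*Proof.* Take two real eigenfunctions $\chi,\tilde\chi$ with the same eigenvalue. The Wronskian $\chi\cdot\tilde\chi'-\chi'\cdot\tilde\chi$ is constant, because the potential matrix is symmetric. It is also integrable, so it is zero. The data $(\chi(0),\chi'(0))$, which determine $\chi$, therefore span an isotropic subspace of the symplectic space $\mathbb R^4$. Such a subspace has dimension at most two. ∎

In the lattice, call a function *symmetric* if it is even and $2\pi$-periodic in each coordinate. It is then determined by its values on the cell $C=[0,\pi]^d$. Define the reflection

$$
\tau(x)=\pi-x\quad(d=1),\qquad \tau(x,y)=(\pi-y,\pi-x)\quad(d=2).
$$

It satisfies $f\circ\tau=-f$ and $h\circ\tau=h$, so $\hat R\Psi=\sigma_z\Psi\circ\tau$ commutes with $\hat H_0$. The mirror of $\tau$ is exactly the zero set of $f$ in $C$. It bounds $K=\{\mathbf x\in C:f>0\}$, which is an interval or a triangle.

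Let $X_\pm$ be the spaces of symmetric spinors with $\hat R=\pm1$. In $X_+$ the component $\psi_2$ is even under $\tau$ and $\psi_1$ is odd. In $X_-$ the roles are reversed. These spaces correspond to the two competing band minima of Refs. [3,4]. In the next two lemmas the $w_i$ are symmetric and even under $\tau$.

**Lemma 2.** *The lowest eigenvalue $\lambda_\pm$ of $\hat H$ in $X_\pm$ is simple, and both components of its normalized eigenfunction $\phi_\pm$ can be chosen positive on $K$. On the whole box the lowest eigenvalue is $\min(\lambda_+,\lambda_-)$. Its eigenspace is spanned by those $\phi_\pm$ that attain the minimum.*

*Proof.* In $X_\pm$ the problem is posed on $K$. The boundary conditions are Neumann, except for a Dirichlet condition for one component on the mirror. Since $-Uf<0$ on $K$, replacing both components by their moduli there does not raise the energy.

By the strong maximum principle, each component of a nonnegative eigenfunction is positive on $K$ or identically zero. The coupling forbids exactly one component to vanish. Thus every real lowest eigenfunction has one strict sign on $K$, and no two can be orthogonal.

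Now cut the box into mirror images of $C$. Any spinor on $C$ splits into parts with $\hat R=\pm1$. The quadratic form on each cell is therefore at least $\min(\lambda_+,\lambda_-)$ times the squared norm on that cell. Summing over cells gives the lowest eigenvalue. A lowest eigenfunction must saturate the bound on $C$, so on $C$ it is a combination of the attaining $\phi_\pm$. By unique continuation it equals that combination everywhere. ∎

**Lemma 3.** *For each $M$ there is a $\Delta_*$ such that, whenever $\|w_i\|_2\le M$, one has $\lambda_+<\lambda_-$ for $\Delta<-\Delta_*$ and $\lambda_-<\lambda_+$ for $\Delta>\Delta_*$.*

*Proof.* Suppose that $\phi_-$ is a lowest eigenfunction along a sequence with $\Delta\to-\infty$. Comparison with the constant spinor $|2\rangle$ bounds $\int|\nabla\phi_-|^2+|\Delta|\int\phi_{-,1}^2$.

Along a subsequence, $w_2$ converges weakly in $L^2$ to some $w$. Also, $\phi_-$ converges weakly in $H^1$ and strongly in $L^4$ to $(u,0)^T$, where $u$ is normalized and odd under $\tau$. Comparing with fixed trial spinors $(\tilde u,0)^T$ and passing to the limit shows that $u$ minimizes $\int(|\nabla u|^2+wu^2)$. A scalar ground state does not change sign, which is a contradiction. The case $\Delta\to+\infty$ is the same with the components exchanged. ∎

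### C. First order phase transition of the ideal gas

**Proposition 1.** *In the one dimensional lattice with $\mathbf g=0$, for all $U>0$ and all $U_1$, there is exactly one detuning $\Delta_c$ at which $\lambda_+=\lambda_-$. There $j_z$ jumps by $J=j_z[\phi_+]-j_z[\phi_-]>0$.*

*Proof.* A crossing exists by Lemma 3. At a crossing, write $\phi_+=(a_2,a_1)^T$, $\phi_-=(b_2,b_1)^T$ and $D=a_2b_1-a_1b_2$.

If $D(x_*)=0$ for some $x_*\in[0,\pi/2]$, a nontrivial combination $\chi$ of $\phi_\pm$ vanishes at $x_*$. If $x_*=0$, then also $\chi'(0)=0$, so $\chi\equiv0$. Otherwise, restrict $\chi$ to $[0,x_*]$ and continue it by zero on $C$. The result attains the lowest Neumann eigenvalue of $C$, so it solves the eigenvalue equation, and again $\chi\equiv0$. Hence $D$ has no zero. Since $D(\pi/2)=a_2b_1\ge0$, we have $D>0$.

The eigenvalue equations give

$$
\big[a_2^2(b_2/a_2)'\big]'=-UD\cos x,\qquad \big[a_1^2(b_1/a_1)'\big]'=UD\cos x .
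$$

Both brackets vanish at $x=0$. So on $K$ the ratio $b_2/a_2$ decreases and $b_1/a_1$ increases. At $x=0$ the first ratio is already the smaller one, because $D(0)>0$. It follows that $\|b_2\|/\|a_2\|<\|b_1\|/\|a_1\|$, which is equivalent to $J>0$. Thus $\partial_\Delta(\lambda_+-\lambda_-)=J/2>0$ at every crossing, and there is only one. ∎

## III. Phase transition of the interacting condensate

### A. Miscible interactions

**Theorem 1.** *Let $\mathbf g$ be positive semidefinite. In the lattice and in the trap, the following hold for all $U>0$, $U_1$ and $\Delta$.*

*(i) All ground states have the same operator $\hat H_{\mathbf n}$. They lie in its lowest eigenspace, which has dimension at most two.*

*(ii) If $\kappa>0$, then $j_z$ has no jump. In the lattice, for every $L$ and all $\Delta<\Delta'$,*

$$
0\le j_z(\Delta)-j_z(\Delta')\le\frac{\Delta'-\Delta}{2\kappa}.\tag{4}
$$

*(iii) If the gas is miscible, the ground state is unique up to a constant phase and complex conjugation.*

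*Proof.* (i) We first construct a stationary state with $\hat H_{\mathbf n}\ge\mu$.

*Trap.* Consider triples of real spinors $\chi_1,\chi_2,\chi_3$ with $\sum_k\|\chi_k\|^2=1$, and minimize

$$
F=\sum_k\langle\chi_k,\hat H_0\chi_k\rangle+\tfrac12Q(\mathbf n),\qquad n_i=\sum_k\chi_{k,i}^2 .
$$

A minimizer exists by compactness. It satisfies $\hat H_{\mathbf n}\chi_k=\mu\chi_k$ with one common $\mu$, so by Lemma 1 the $\chi_k$ are linearly dependent. Since $F$ and $\mathbf n$ are invariant under orthogonal mixing of the three spinors, we may take $\chi_3=0$.

For any real normalized $\eta$ of finite energy, pass to the triple $(\sqrt{1-\epsilon}\,\chi_1,\sqrt{1-\epsilon}\,\chi_2,\sqrt\epsilon\,\eta)$. This changes $F$ by

$$
\epsilon\langle\eta,(\hat H_{\mathbf n}-\mu)\eta\rangle+O(\epsilon^2).\tag{5}
$$

Hence $\hat H_{\mathbf n}\ge\mu$. The single complex spinor $\Psi=\chi_1+i\chi_2$ has the densities $\mathbf n$ and is the required state.

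*Lattice.* Minimize $E_\Delta[\chi_++i\chi_-]$ over real $\chi_\pm\in X_\pm$ of total norm one. The densities $n_i=\chi_{+,i}^2+\chi_{-,i}^2$ are symmetric and even under $\tau$, so Lemma 2 applies to $\hat H_{\mathbf n}$. Taking moduli on $K$ preserves the densities and does not raise the energy. We may therefore assume that all components are nonnegative on $K$.

The Euler-Lagrange equations are $\hat H_{\mathbf n}\chi_\pm=\mu\chi_\pm$. If $\chi_\pm\neq0$, it is not orthogonal to $\phi_\pm$, so $\lambda_\pm=\mu$ and $\chi_\pm$ is a multiple of $\phi_\pm$. If $\chi_\pm=0$, the variation (5) with $\eta=\phi_\pm$ gives $\lambda_\pm\ge\mu$. By Lemma 2, $\hat H_{\mathbf n}\ge\mu$ on the whole box, and $\Psi=\chi_++i\chi_-$ is the required state.

In both geometries, both terms on the right of Eq. (3) are now nonnegative. So $\Psi$ is a ground state, and both terms vanish for any other ground state $\Phi$. The first term places $\Phi$ in the lowest eigenspace, whose dimension is bounded by Lemma 1 or 2. The second gives

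$$
\mathbf g(\mathbf n_\Phi-\mathbf n)=0\quad\text{pointwise},\tag{6}
$$

so the mean-field operators coincide.

(ii) Put $\delta j=j_z[\Phi]-j_z[\Psi]$. Normalization gives $\int(\mathbf n_\Phi-\mathbf n)=\frac{\delta j}{2}(-1,1)$, and the quadratic form of $\mathbf g$ takes the value $\kappa\,\delta j^2$ on this vector. Integrating Eq. (6) thus gives $\delta j=0$ for any two ground states.

In the lattice, Eq. (3) and Jensen's inequality give, for every normalized $\Phi$,

$$
E_\Delta[\Phi]-E_{\rm gs}(\Delta)\ge\frac\kappa2\big(j_z[\Phi]-j_z(\Delta)\big)^2.\tag{7}
$$

Apply this to a ground state at $\Delta'$, exchange $\Delta$ and $\Delta'$, and add. The result is

$$
\tfrac12(\Delta'-\Delta)\,[j_z(\Delta)-j_z(\Delta')]\ge\kappa\,[j_z(\Delta)-j_z(\Delta')]^2,
$$

which proves Eq. (4).

(iii) By Eq. (6), all ground states have the same densities. Only a two dimensional eigenspace needs discussion. Choose a real orthonormal basis $e_1,e_2$ and write $\Psi=c_1e_1+c_2e_2$. The real symmetric matrix $\Gamma_{kl}=\mathrm{Re}\,\bar c_kc_l$ has trace one and determines $(c_1,c_2)$ up to a phase and conjugation. Moreover $n_1=y^T\Gamma y$, where $y(\mathbf x)\in\mathbb R^2$ collects the $|1\rangle$ components of $e_1$ and $e_2$.

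Suppose that two ground states have $\Gamma\ne\Gamma'$. Then $y^T(\Gamma-\Gamma')y\equiv0$. A nonzero traceless quadratic form on $\mathbb R^2$ is a product of two nonzero real linear forms. By continuity, one factor vanishes on some open set on which $f\ne0$.

This gives a nonzero eigenfunction whose $|1\rangle$ component vanishes on that set. The eigenvalue equation forces its $|2\rangle$ component to vanish there too, contradicting unique continuation. ∎

The constant in Eq. (4) is optimal. As $U,U_1\to0$, the inversion approaches that of a uniform mixture, which has slope $-1/(2\kappa)$ on an interval of length $4\kappa$.

The interacting examples of Ref. [4] have $g_{11}=g_{22}=10g_{12}$. They are miscible, so they have no first order PT. Since $\kappa$ is proportional to the density, Eq. (4) still allows a very steep change in a dilute cloud, which a simulation may not distinguish from a jump.

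The proof gives two further results without change.

- In one dimension, the theorem holds for *any* continuous real symmetric potential matrix whose lower eigenvalue tends to $+\infty$ at infinity and whose off-diagonal entry is not identically zero. This includes disordered couplings and anharmonic traps.
- The lattice may be supplemented by up to $3-d$ transverse directions, confined by a potential that depends only on them. Then (i), (iii) and the absence of a jump still hold, with $K$ replaced by its product with the transverse space.

### B. Splitting of the transition

**Theorem 2.** *For a miscible gas in the lattice, the ground states are exactly*

$$
\Psi=e^{i\theta}\big(\sqrt p\,\phi_+\pm i\sqrt{1-p}\,\phi_-\big),\tag{8}
$$

*where $\phi_\pm$ belong to the self-consistent operator $\hat H_{\mathbf n}$. The weight $p(\Delta)$ is continuous and independent of $L$. It equals $1$ for sufficiently negative $\Delta$ and $0$ for sufficiently positive $\Delta$. Hence $S=\{\Delta:0<p<1\}$ is nonempty, open and bounded. For $\Delta\in S$ there are exactly two ground states up to phase, and time reversal exchanges them.*

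*Proof.* The state constructed in Theorem 1 has the form (8), and its construction does not involve $L$. By part (iii) there are no others. All ground states have the same $p=\|\frac12(1+\hat R)\Psi\|^2$, so compactness makes $p$ continuous.

Comparison with a constant spinor in the favored internal state bounds $\int|\nabla\Psi|^2$ uniformly in $\Delta$. By Sobolev's inequality, the norms $\|n_i\|_2$ are then bounded too. Now $p<1$ requires $\lambda_-\le\lambda_+$, and $p>0$ requires $\lambda_+\le\lambda_-$. Lemma 3 therefore gives the limiting values. For $0<p<1$ the state (8) is not proportional to its conjugate. ∎

The single jump is thus replaced by at least two continuous PTs. Between them both band minima are occupied, with the relative phase $\pi/2$ familiar from Ref. [6].

The phase boundaries have an exact description. Let $\Psi_\pm$ minimize $E_\Delta$ within $X_\pm$. Taking moduli on $K$ shows that $\Psi_\pm$ can be chosen as the function $\phi_\pm$ of its own mean-field operator. By Eq. (3) it is unique up to phase. On real variations in $X_\pm$ orthogonal to $\Psi_\pm$, the Hessian is at least $2(\hat H_{\mathbf n}-\mu)$, which is positive definite by Lemma 2. The implicit function theorem then makes $\Psi_\pm$ analytic in $\Delta$ and $\mathbf g$. By Theorem 1(i) and Eq. (3),

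$$
p=1\iff\lambda_-\ge\lambda_+\ \text{ for the mean-field operator of }\Psi_+,\tag{9}
$$

and correspondingly for $p=0$.

For $d=1$ this gives the weak coupling phase diagram. Let $\mathbf g=\epsilon\mathbf G$ with $\mathbf G$ fixed and miscible, and let $\mathbf n_\pm$ be the ideal gas densities at $\Delta_c$. On $S$ we have $\lambda_+=\lambda_-$, so Lemma 3 and Proposition 1 confine $S$ to within $O(\epsilon)$ of $\Delta_c$. There, first order perturbation theory for the operator in (9) gives

$$
\lambda_--\lambda_+=-\tfrac J2(\Delta-\Delta_c)+Q(\mathbf n_+,\mathbf n_--\mathbf n_+)+O\big(\epsilon^2+(\Delta-\Delta_c)^2\big).
$$

This analytic function has one simple zero near $\Delta_c$. The condition for $p=0$ is treated in the same way and gives the same expression with $\mathbf n_-$ in the first slot of $Q$. For small $\epsilon$, therefore, $S$ is a single interval of width

$$
|S|=\frac2J\,Q(\mathbf n_+-\mathbf n_-)+O(\epsilon^2).
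$$

### C. Spin-independent and immiscible interactions

We begin with the case $\kappa=0$, which Theorem 1(ii) leaves open.

**Theorem 3.** *Let $d=1$ and $g_{11}=g_{22}=g_{12}>0$. In the lattice or the trap, $j_z$ can jump only if $U_1=0$, and then only at $\Delta=0$.*

*Proof.* By Eq. (6), all ground states have the same total density. At a jump, two of them have $\Gamma\ne\Gamma'$. Rotate the basis $e_1,e_2$ so that the traceless matrix $\Gamma-\Gamma'$ is off-diagonal. Equality of the total densities then reads $e_1\cdot e_2\equiv0$.

The Wronskian of $e_1$ and $e_2$ vanishes: in the trap as in Lemma 1, and in the lattice because both derivatives vanish at $x=0$. Together these identities give $e_1'\cdot e_2\equiv0$. On an interval where neither spinor vanishes, $e_1'$ is thus parallel to $e_1$, so $e_1$ has a fixed direction.

That direction is an eigenvector of the potential matrix throughout the interval. The traceless part of this matrix is

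$$
-U\cos x\,\sigma_x+\tfrac12(\Delta+U_1\cos2x)\,\sigma_z .
$$

A fixed eigenvector requires $\cos x$ and $\Delta+U_1\cos2x$ to be linearly dependent, which forces $\Delta=U_1=0$. ∎

**Theorem 4.** *Let $U_1=0$ and $g_{12}\ge g_{11}=g_{22}$. Then $j_z$ jumps at $\Delta=0$ in each of the following cases:*

*(a) for $d\le3$, in the lattice or in a trap of any strength centered at $\mathbf x_0=(\pi/2,\dots,\pi/2)$;*

*(b) for $d=1$ and $g_{12}>g_{11}$, in a trap with any center and sufficiently small $\omega$.*

*If $g_{12}>g_{11}$, then for a fixed box or trap a jump persists for all sufficiently small $|U_1|$.*

*Proof.* Put $u_\pm=(\psi_2\pm\psi_1)/\sqrt2$ and $\bar g=(g_{11}+g_{12})/2$. Here $\kappa\le0$ and $\bar g\ge|\kappa|$. At $\Delta=0$,

$$
E=\sum_\pm\int\big(|\nabla u_\pm|^2+(v\mp Uf)|u_\pm|^2\big)+\frac{\bar g}2\int\big(|u_+|^2+|u_-|^2\big)^2+2\kappa\int(\mathrm{Re}\,\bar u_+u_-)^2 ,
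$$

and $j_z=2\int\mathrm{Re}\,\bar u_+u_-$. Taking moduli does not raise $E$, so there is a nonnegative ground state. Each of its components is strictly positive or identically zero. If both are positive, then $(u_+,\pm u_-)$ are ground states with opposite nonzero $j_z$, which is a jump.

Suppose instead that there is only one nonzero component, $u$. Keep $u/\sqrt2$ in that component and put $\tilde u/\sqrt2$ in the other, where $\tilde u$ is a copy of $u$ moved by an isometry that sends $f$ to $-f$. The kinetic and lattice energies do not change. With $A=\int u^4$ and $B=\int u^2\tilde u^2\le A$, the interaction energy decreases by

$$
\frac{\bar g}4(A-B)+\frac{|\kappa|}2B\ \ge\ \frac{|\kappa|}4A .\tag{10}
$$

In case (a), use $\mathbf x\mapsto(\pi,\dots,\pi)-\mathbf x$, which preserves $v$. The new state is then also a ground state, and it has two nonzero components.

In case (b), translate by $\pm\pi$, with the sign chosen so that the term linear in the shift does not raise the trap energy. The cost is at most $\pi^2\omega^2/4$. For $\omega\le1$, a fixed trial state bounds $E_{\rm gs}$, so $\int(x-x_0)^2u^2=O(\omega^{-2})$. Half of the norm therefore lies in an interval of length $O(\omega^{-1})$. By the Cauchy-Schwarz inequality, $A\ge c\,\omega$ for a constant $c>0$. For small $\omega$ the gain (10) exceeds the cost, so the one-component case cannot occur.

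Finally, let $\kappa<0$. In both cases no ground state at $\Delta=0$ has just one component. Comparison with the moduli then forces $|\mathrm{Re}\,\bar u_+u_-|=|u_+||u_-|>0$ everywhere, so every ground state has $j_z\neq0$.

The minimal energy at $j_z=0$ does not depend on $\Delta$. By compactness it exceeds $E_{\rm gs}(0)$ by some $\gamma>0$. Also $E_{\rm gs}(\Delta)\le E_{\rm gs}(0)$, since $E_{\rm gs}$ is even and concave. The Stark term changes every energy by at most $d|U_1|$. For $2d|U_1|<\gamma$, no ground state at any detuning has $j_z=0$, so $j_z$ must jump. ∎

Proposition 1 and Theorems 1, 3 and 4 combine into two exact criteria for the lattice.

**Corollary.** *(a) For $d=1$ and positive semidefinite $\mathbf g$, there is a first order PT if and only if either $\mathbf g=0$, or all $g_{ij}$ are equal and $U_1=0$.*

*(b) For $d=1,2$, $U_1=0$ and $g_{11}=g_{22}$, there is a first order PT if and only if $g_{12}\ge g_{11}$, whatever the value of $U>0$.*

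### D. Effect of a trap on the ideal gas

The trapped examples of Ref. [4] have $\mathbf g=0$, $U_1>0$ and $x_0=0$. They too have no jump.

**Proposition 2.** *Let $\mathbf g=0$, $U_1\ge0$ and $\mathbf x_0=0$, in any dimension. For every $\omega>0$ the ground state is nondegenerate at all detunings, and $j_z(\Delta)$ is real analytic.*

*Proof.* Write $\hat H_0=\hat H_{\rm osc}-\hat B$, with $\hat B=Uf\sigma_x+U_1h|1\rangle\langle1|$, and pass to momentum space. There $e^{-t\hat H_{\rm osc}}$ has a strictly positive kernel for each internal state. The bounded operator $\hat B$ is a sum of momentum shifts with nonnegative coefficients.

Every term in the Dyson series of $e^{-t\hat H_0}$ thus preserves positivity. The zeroth order term connects all momenta within one internal state, and the first order term connects the two internal states. So $e^{-t\hat H_0}$ is positivity improving, and its largest eigenvalue is simple by the Perron-Frobenius theorem [15, Thm. XIII.43]. Analytic perturbation theory completes the proof. ∎

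The position of the trap is therefore decisive. For $U_1=0$, a trap centered at an antinode of the coupling removes the ideal gas PT, however weak the trap is. By Theorem 4(a), a trap centered at a node preserves it, however strong the trap is. By Theorem 4(b), immiscible interactions restore it in a weak trap with any center.

### E. Sweeps and breakdown of adiabaticity

The absence of a jump has a dynamical counterpart. Consider a normalized $H^2$ solution of $i\partial_t\Psi=\hat H_{\mathbf n}\Psi$ with a continuously differentiable detuning $\Delta(t)$. Define the excess energy and the total variation of the detuning by

$$
\delta(t)=E_{\Delta(t)}[\Psi(t)]-E_{\rm gs}(\Delta(t)),\qquad \Lambda(t)=\int_0^t|\dot\Delta|\,dt' .
$$

**Theorem 5.** *For a miscible gas in the lattice, for all $t\ge0$ and all $L$,*

$$
\sqrt{\delta(t)}\le\sqrt{\delta(0)}+\frac{\Lambda(t)}{\sqrt{8\kappa}},\qquad
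\big|j_z[\Psi(t)]-j_z(\Delta(t))\big|\le\sqrt{\frac{2\delta(0)}\kappa}+\frac{\Lambda(t)}{2\kappa}.\tag{11}
$$

*If $\Psi(0)$ is a ground state with $p=1$, then moreover*

$$
\delta(t)\ge E_{\Delta(t)}[\Psi_+]-E_{\rm gs}(\Delta(t)),\tag{12}
$$

*and the right side is strictly positive whenever $p(\Delta(t))<1$.*

*Proof.* The energy changes only through $\Delta(t)$, and $E_{\rm gs}'=j_z(\Delta)/2$. Hence

$$
\dot\delta=\tfrac12\dot\Delta\,\big(j_z[\Psi]-j_z(\Delta)\big).
$$

By Eq. (7), $|\dot\delta|\le|\dot\Delta|\sqrt{\delta/(2\kappa)}$. Integrate the resulting bound on $\frac{d}{dt}\sqrt{\delta+\epsilon}$ and let $\epsilon\to0$. This gives the first inequality in (11), and Eq. (7) then gives the second.

The GP equation is invariant under $\hat R$, the coordinate reflections and the lattice translations. By uniqueness of solutions it preserves $X_+$, which proves Eq. (12). When $p<1$, Theorem 2 shows that no ground state lies in $X_+$. ∎

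By Eqs. (4) and (11), a small change of detuning applied to a state of small excess energy can only produce a small change of the inversion. This holds at every detuning, at any rate and after any waiting time. The initial state need not have any symmetry.

By Eq. (12), a symmetric sweep into $S$ or beyond is never adiabatic, however slow it is. The lowest branch $\Psi_+$ available to it is analytic across both phase boundaries. This contrasts with the repulsive one-component GP equation in a trap, for which an adiabatic theorem holds [16].

## IV. Conclusion

The first order PT of a condensate coupled by a standing wave does not survive miscible interactions, contrary to the conclusion drawn numerically in Ref. [4]. We proved this for all interaction strengths and lattice depths, in one and two dimensional lattices and in one dimensional traps. In the lattice the jump is replaced by a phase with broken time reversal symmetry, and the susceptibility never exceeds $1/(2\kappa)$. A true jump can be retained with immiscible interactions or by centering the trap at a node, under the conditions of Theorem 4.

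All results are within GP theory. Theorem 1 does not cover the three dimensional cubic lattice, or a two dimensional lattice with an in-plane trap. We have not classified immiscible gases at large $U_1$, and we have shown that $S$ is a single interval only for weak interactions in one dimension.
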